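\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\Large \bf Extended AdS$_2$ Supergravity and\\[2mm] Superconformal Quantum Mechanics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{center}
{\bf Abstract}
\end{center}
{\small We determine the boundary dynamics of the dilaton multiplet in Jackiw-Teitelboim
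supergravity with any number $N$ of supersymmetries and any simple superconformal gauge
algebra, the exceptional ones included. For arbitrary mass and R-charges, it is shown to be
a superextension of the de~Alfaro-Fubini-Furlan model coupled to external sources. The
equivalence holds off shell and as an identity between quantum operators. For nonextremal
black holes the mechanics always has $2N$ supersymmetries, so that the doubling noticed
for $N=1$ is universal. We then use this mechanics to solve for the wave functions of the
quantum theory with two boundaries. For every $N$, and for long and short multiplets alike,
they are given by one Bessel function whose index is the square root of the shifted matrix of
couplings. Finally, we compute two-point functions in supersymmetric states, and the norm of
all long multiplets, from which the exact form of the Cardy formula is read off.}
\end{titlepage}

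\section{Introduction}

Gravity on two-dimensional anti-de~Sitter space has long been expected to have a dual
description in terms of conformal quantum mechanics \cite{Strominger,Claus}. In the
Jackiw-Teitelboim (JT) model \cite{JT} one such relation is explicit: the leading
coefficient of the dilaton follows the equation of motion of the de~Alfaro-Fubini-Furlan
(DFF) model \cite{DFF}, with the boundary stress tensor as a source \cite{Cadoni}.
Astorino, Cacciatori, Klemm and Zanon \cite{ACKZ} carried this over to $N=1$ supergravity.
They found a super-Virasoro symmetry, recovered the black hole entropy from Cardy's
formula, and showed that the dilaton and dilatino obey the equations of a DFF model which,
unexpectedly, has $N=2$ supersymmetry. Their argument is classical and on shell. Moreover,
their action contains the square root of the DFF coupling, and this coupling is negative
for black holes.

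For extended supersymmetry the picture is incomplete. C\'ardenas et al.~\cite{Cardenas}
reduced the osp$(N|2)$ theories to super-Schwarzian actions and, when the Casimir function
vanishes, to superparticles without potential\footnote{Cf.~\cite{Ozer} for a recent study
of the $N=1$ dilaton multiplet.}. Heydeman, Shi and Turiaci \cite{HST} obtained the
partition functions for all superconformal algebras by localization. The two-sided wave
functions, which are needed for correlators, have been found one theory at a time, for
$N=1,2$ \cite{Fan,LMRS,BMM,PW} and recently for psu$(1,1|2)$ \cite{Lin}. On the side of
mechanics, there is a unified construction of the minimal models \cite{GP} and a radial
decomposition for $D(2,1;\alpha)$ \cite{HKLN}, whereas models with $N>4$ and further
degrees of freedom are built case by case \cite{IKL,Chernyavsky,KN,KS}.

In this paper all gauge algebras are treated at once. We obtain three results that, to our
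knowledge, are new. First, the dilaton multiplet is a DFF system with Hamiltonian
(\ref{real}), (\ref{U}), for any mass and charges, off shell and after quantization.
Second, for nonextremal black holes this system has the hidden symmetry sl$(2|N)$, with
$2N$ supercharges. Third, its eigenfunctions give the two-sided wave functions of quantum
JT supergravity for every $N$, Eq.~(\ref{Psi}), with norms (\ref{norm}).

Two of our tools have close precedents. The change of variables in section \ref{red} is an
explicit superalgebra version of the factorization of a localized enveloping algebra into
a Weyl algebra and a minimal finite W-algebra \cite{Premet,Liu}\footnote{For minimal finite
W-superalgebras see \cite{ZS}.}. The realization (\ref{free}) is a quantum mechanical
counterpart of the free field constructions of \cite{BG,KW}. We derive both from scratch.

We proceed as follows. Section \ref{gauge} introduces the gauge theories. In section
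\ref{asym} we give their asymptotic symmetries and their boundary action, which is brought
to DFF form in section \ref{red}. Section \ref{bh} deals with black holes and the doubling
of supersymmetry, and section \ref{wave} with the wave functions and the entropy. After
some final remarks, an appendix collects the algebras and the Clifford identities that we use.

\section{Extended anti-de~Sitter supergravity as topological gauge theory}
\label{gauge}

The gauge algebras in question are the simple real Lie superalgebras $\fg$ with even part
sl$(2,\mathbb R)\oplus\fr$, $\fr$ compact, and with $N$ doublets of odd generators
\cite{Nahm,HMS}. They are listed in appendix \ref{list}. In terms of Hermitian generators,
\begin{align}
&[D,H]=iH\,,\qquad [D,K]=-iK\,,\qquad [K,H]=2iD\,,\nonumber\\
&[D,Q_i]=\tfrac i2 Q_i\,,\quad [D,S_i]=-\tfrac i2 S_i\,,\quad [K,Q_i]=iS_i\,,\quad
 [H,S_i]=-iQ_i\,,\nonumber\\
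&\{Q_i,Q_j\}=2\delta_{ij}H\,,\quad \{S_i,S_j\}=2\delta_{ij}K\,,\quad
 \{Q_i,S_j\}=2\delta_{ij}D+J_{ij}\,,\nonumber\\
&[J_a,Q_i]=i\tau_{a,ij}Q_j\,,\qquad [J_a,S_i]=i\tau_{a,ij}S_j\,. \label{alg}
\end{align}
Here the $J_a$ generate $\fr$, and the real antisymmetric matrices $\tau_a$ define a
faithful representation $V$ of dimension $N$. The index $a$ is raised with an invariant
metric, not necessarily positive, and for any $Y_a$ we write $Y_{ij}=\tau^a_{ij}Y_a$.

Let $R_{ijkl}=\tau^a_{ij}\tau_{a,kl}$. The Jacobi identity for $Q_i,S_j,S_k$ reads
$R_{ijkl}+R_{ikjl}=\delta_{ik}\delta_{jl}+\delta_{ij}\delta_{kl}-2\delta_{jk}\delta_{il}$,
and is solved by
\begin{equation}
R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+\varphi_{ijkl}\,, \label{R}
\end{equation}
with $\varphi$ totally antisymmetric and $\fr$-invariant. The various theories thus differ
only in the choice of a four-form.

The fields are a $\fg$-valued connection $\Gamma$, containing zweibein, spin connection,
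gravitini and R-symmetry gauge field, and the dilaton multiplet $\cX$, valued in the dual
of $\fg$. With the AdS radius set to one, the action is
\begin{equation}
I=\int\langle\cX,\,d\Gamma+i\Gamma\wedge\Gamma\rangle\,. \label{BF}
\end{equation}
On shell, $\Gamma$ is flat and $\cX$ is covariantly constant.

\section{Asymptotic symmetries}
\label{asym}

This section adapts standard constructions \cite{HMS,Cardenas,EMSS} to the notation
(\ref{R}).

\subsection{Boundary conditions}

With $b=r^{iD}$, we require for $r\to\infty$
\begin{equation}
\Gamma=b^{-1}\cH\,b\,dt+D\,\frac{dr}{r}\,,\qquad
\langle\cX,b^{-1}\Lambda b\rangle=\langle X(t),\Lambda\rangle\quad(\Lambda\in\fg)\,,
\end{equation}
where
\begin{equation}
\cH=H-\cL(t)K+i\psi_i(t)S_i+B^a(t)J_a\,. \label{cH}
\end{equation}
This connection is flat for arbitrary $\cL$, $\psi_i$, $B^a$. For $N=1$ it is the one of
\cite{ACKZ}, with $\cL=6T_B/c$ and $\psi\propto T_F$. We denote the components of $X(t)$
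by the same letters as the generators. Then $K(t)$ and $S_i(t)$ are the leading
coefficients of the dilaton and the dilatini. We assume $K>0$, so that the dilaton grows
towards the boundary.

A gauge transformation acts as $\delta\cH=\Lambda'+i[\cH,\Lambda]$. The components of
$\delta\cH$ along $H$, $D$ and $Q_i$ vanish if
\begin{equation}
\Lambda=yH-y'D+\left(\tfrac12y''-\cL y+i\epsilon\cdot\psi\right)K+i\epsilon\cdot Q
+i(y\psi-\nabla\epsilon)\cdot S+\omega^aJ_a\,,
\end{equation}
where $\nabla\epsilon_i=\epsilon_i'+B_{ij}\epsilon_j$, and $y$, $\epsilon_i$, $\omega^a$
are arbitrary functions of $t$. The other components give
\begin{align}
\delta\cL&=\cL'y+2\cL y'-\tfrac12y'''+3i\psi\cdot\nabla\epsilon+i\nabla\psi\cdot\epsilon\,,
\nonumber\\
\delta\psi_i&=y\nabla\psi_i+\tfrac32y'\psi_i+\cL\epsilon_i-\nabla^2\epsilon_i
-\omega_{ij}\psi_j\,,\label{transf}\\
\delta B_{kl}&=\nabla\omega_{kl}-iR_{ijkl}\epsilon_i\psi_j\,.\nonumber
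\end{align}
These are the extended superconformal transformations, in general nonlinear in $B$.

\subsection{Boundary action}

Consider (\ref{BF}) on $r\ge r_0$, with $\cH$ held fixed at infinity. At $r_0$ we fix
$\cX$ to a constant $X_0$, which selects the mass and the charges, and add the term
$-\int dt\,\langle X_0,\Gamma_t\rangle$ required by this condition. After a partial
integration, the bulk field $\Gamma_t$ is a multiplier for the radial equation of $\cX$.
Writing $\Gamma_r=-i\cV^{-1}\partial_r\cV$ with $\cV(r_0)=1$, this constraint is solved by
$\langle\cX,\Lambda\rangle=\langle X_0,\cV\Lambda\cV^{-1}\rangle$. The remaining bulk term
$\langle\cX,\partial_t\Gamma_r\rangle$ is then the radial derivative of
$-i\langle X_0,\partial_t\cV\,\cV^{-1}\rangle$. Since $\cV\to v(t)b$ at infinity, we get
\begin{equation}
I=\int dt\left(-i\langle X_0,v'v^{-1}\rangle-\langle X,\cH\rangle\right). \label{orbit}
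\end{equation}
This is the geometric action on the coadjoint orbit of $X_0$. The components of $X$ thus
have the Poisson brackets corresponding to (\ref{alg}), and (\ref{cH}) is their
Hamiltonian. In the quantum theory they become operators obeying (\ref{alg}).

Notice that the symmetry (\ref{transf}) has no anomaly as long as (\ref{alg}) holds
exactly. Indeed, to first order in $\Lambda$ one then has
\begin{equation}
(i\partial_t-\cH-\delta\cH)(1-i\Lambda)=(1-i\Lambda)(i\partial_t-\cH)\,. \label{noanom}
\end{equation}

\section{Reduction to superconformal quantum mechanics}
\label{red}

For fermions with $\{\xi_i,\xi_j\}=\delta_{ij}$, define
\begin{equation}
\sigma_a(\xi)=-\tfrac i2\tau_{a,kl}\xi_k\xi_l\,,\quad
P_i(\xi)=-\tfrac i6\varphi_{iklm}\xi_k\xi_l\xi_m\,,\quad
\Phi(\xi)=\varphi_{klmn}\xi_k\xi_l\xi_m\xi_n\,,
\end{equation}
and let $c_{ij}=\frac1{24}\varphi_{iklm}\varphi_{jklm}$. We will show that for $K>0$ the
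dilaton multiplet can be written in one and only one way as
\begin{align}
K&=\tfrac12q^2\,,\qquad D=\tfrac14(qp+pq)\,,\qquad S_i=q\,\xi_i\,,\qquad
J_a=\cJ_a+\sigma_a(\xi)\,,\nonumber\\
Q_i&=p\,\xi_i+\frac1q\left(G_i+\cJ_{ik}\xi_k+P_i(\xi)\right),\qquad
H=\frac{p^2}2+\frac U{2q^2}\,, \label{real}
\end{align}
where $q>0$, $[q,p]=i$, and
\begin{equation}
U=g+2i\xi_kG_k+i\cJ_{kl}\xi_k\xi_l+\tfrac1{12}\Phi(\xi)\,. \label{U}
\end{equation}
The couplings $g$, $\cJ_a$ (even) and $G_i$ (odd) supercommute with $q,p,\xi_i$. The
$\cJ_a$ satisfy the commutation relations of $\fr$, and
\begin{equation}
[\cJ_a,G_i]=i\tau_{a,ij}G_j\,,\qquad
\{G_i,G_j\}+\tfrac12\{\cJ_{ik},\cJ_{jk}\}+c_{ij}=g\,\delta_{ij}\,. \label{W}
\end{equation}
Conversely, every realization of (\ref{W}) gives a realization of (\ref{alg}).

To see this, adjoin $q=\sqrt{2K}$ and $1/q$ to the generators\footnote{This is possible
because ad\,$K$ is nilpotent. For $Y\in\fg$ the rule is
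$[F(K),Y]=[K,Y]F'(K)+\frac12[K,[K,Y]]F''(K)$.}, and set $p=q^{-1}(2D+i/2)$ and
$\xi_i=S_i/q$. From $[D,q]=-iq/2$ one finds $[q,p]=i$. The $\xi_i$ obey the Clifford
relations and commute with $q$ and $D$, hence with $p$. As $\sigma_a$ rotates them in the
same way as $J_a$ does, $\cJ_a=J_a-\sigma_a$ commutes with $q,p,\xi_i$ and generates a
copy of $\fr$.

Next, $[q,Q_i]=i\xi_i$ implies that $Y_i=q(Q_i-p\xi_i)$ commutes with $q$. It has
dimension zero, so it also commutes with $p$. Since
$\{p\xi_i,q\xi_j\}=2\delta_{ij}D-\frac i2[\xi_i,\xi_j]$, the relation for $\{Q_i,S_j\}$
is, by (\ref{R}), equivalent to
\begin{equation}
\{Y_i,\xi_j\}=\cJ_{ij}-\tfrac i2\varphi_{ijkl}\xi_k\xi_l=\{L_i+P_i,\xi_j\}\,,\qquad
L_i\equiv\cJ_{ik}\xi_k\,.
\end{equation}
In other words, $G_i=Y_i-L_i-P_i$ anticommutes with all $\xi_j$. It is a vector under
$J_a$, and therefore under $\cJ_a$.

There remains the condition $Q_u^2=H$ for every unit vector $u$, where a subscript $u$
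denotes contraction with $u$ and is never summed. As $Y_u$ anticommutes with $\xi_u$,
\begin{equation}
2Q_u^2=p^2+\frac1{q^2}\left(2Y_u^2+2i\xi_uY_u\right).
\end{equation}
We have $\{G_u,P_u\}=0$ and
$\{G_u,L_u\}=-iR_{ukul}G_l\xi_k=i\xi_kG_k-i\xi_uG_u$. The other products are given in
(\ref{id1}) and (\ref{id2}). Adding them, all terms with an explicit $\xi_u$ cancel, and
\begin{equation}
2Y_u^2+2i\xi_uY_u=\left(2G_u^2+\cJ_{uk}\cJ_{uk}+c_{uu}\right)
+2i\xi_kG_k+i\cJ_{kl}\xi_k\xi_l+\tfrac1{12}\Phi\,.
\end{equation}
This is independent of $u$ if and only if the bracket is. Calling the bracket $g$, we
arrive at (\ref{U}) and (\ref{W}).

For the converse, the same computations give the three anticommutators in (\ref{alg}). The
commutators with $K$, $D$ and $J_a$ are immediate from (\ref{real}). Those with $H$ follow
from $H=Q_u^2$, which gives $[H,Q_u]=0$ and $[H,S_u]=[Q_u,2D]=-iQ_u$. This completes the
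proof.

Note that both $g$ and $\cJ^a\cJ_a$ have the commutator $i\{\cJ_{uk},G_k\}$ with $G_u$.
The combination
\begin{equation}
C=g-\cJ^a\cJ_a
\end{equation}
is therefore central, and is conserved for arbitrary sources. It replaces the integration
constant of \cite{ACKZ}.

The classical formulas are obtained by assigning degree 1 to $q,p,\xi$ and degrees $2,3,4$
to $\cJ,G,g$. Brackets lower the degree by two, and one keeps the terms of highest degree,
which here means dropping $c_{ij}$. Then (\ref{real}) is a change of coordinates on the
region $K>0$. It turns this part of an orbit into the product of the phase space of
$(q,p,\xi)$ and a phase space of the couplings, made of symplectic leaves of (\ref{W}).
Denoting the kinetic term of the latter by $I_c$ and eliminating $p$, the action
(\ref{orbit}) becomes, up to total derivatives,
\begin{equation}
I=I_c+\int dt\left(\frac12q'^2+\frac i2\xi_i\xi_i'-\frac U{2q^2}+\frac12\cL q^2
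-iq\,\psi_i\xi_i-B^aJ_a\right). \label{DFF}
\end{equation}
This is the desired superextension of the DFF model. No restriction on $X_0$ was made, so
supersymmetric orbits, on which the bracket of the $G_i$ degenerates, are included. By
(\ref{noanom}), its Schr\"odinger equation is covariant under all the transformations
(\ref{transf}). The special case $G_i=\cJ_a=0$ gives the minimal realizations of \cite{GP}.

\section{Black holes and hidden supersymmetry}
\label{bh}

\subsection{The black hole sector}

A static nonextremal black hole has vanishing fermions, constant $\cL>0$ and constant $q$.
The equation $q''=g/q^3+\cL q$ then gives $g=-\cL q^4<0$. In the region $g<0$ the
nonlinear relations (\ref{W}) can be solved in terms of a number $s$, a spin $T_a$ of
$\fr$, and a second set of fermions with $\{\chi_i,\chi_j\}=\delta_{ij}$:
\begin{equation}
\cG_i\equiv iG_i=s\chi_i+T_{ik}\chi_k+2P_i(\chi)\,,\qquad \cJ_a=T_a+\sigma_a(\chi)\,.
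\label{free}
\end{equation}
Indeed, (\ref{id1})--(\ref{id3}), with $(\cJ,\xi)$ replaced by $(T,\chi)$, yield
\begin{align}
2\cG_u^2&=E_u+s^2+iT_{kl}\chi_k\chi_l+4c_{uu}+\tfrac13\Phi(\chi)\,,\nonumber\\
\cJ_{uk}\cJ_{uk}&=E_u+\tfrac14(N-1)+3c_{uu}+\tfrac1{12}\Phi(\chi)\,,
\end{align}
with the same $E_u=T_{uk}T_{uk}-2i\chi_uL_u-iZ_u-8i\chi_uP_u$. Hence (\ref{W}) holds, for
any complex $s$, with
\begin{equation}
g=-s^2-iT_{kl}\chi_k\chi_l-\tfrac14\Phi(\chi)+\tfrac14(N-1)\,. \label{gfree}
\end{equation}
By (\ref{id4}), the central element is $C=-s^2-T^aT_a-\frac18(N-1)(N-2)$.

Classically, nothing is lost in this way. At vanishing fermions one has $g=-s^2$ and
$\cJ=T$, and the matrix $s\delta_{ik}+T_{ik}$ is invertible for real $s\ne0$, because $T$
is real and antisymmetric. By the inverse function theorem, $(s,T,\chi)$ with $s>0$ are
global coordinates on the region $g<0$. On a leaf, $s$ is constant and $T$ moves on a
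coadjoint orbit of $\fr$. In the quantum theory $T$ acts in an irreducible representation
$V_\lambda$ of highest weight $\lambda$.

Reality of $G_i$ requires $\chi_i^\dagger=-\chi_i$. The combinations
$\zeta=(\xi-i\chi)/\sqrt2$ and $\bar\zeta=(\xi+i\chi)/\sqrt2$, which obey
$\{\zeta_i,\bar\zeta_j\}=\delta_{ij}$, are then both real, and the inner product is
indefinite. Let
\begin{equation}
f=\zeta_i\bar\zeta_i=\frac N2+i\xi\cdot\chi\,,\qquad W=\nu+f-\frac N2\,,\qquad \nu=-is\,.
\end{equation}
We insert (\ref{free}) and (\ref{gfree}) into (\ref{U}). Using
$\frac12[\chi_k,\chi_l]\xi_k\xi_l=-(\xi\cdot\chi)^2-N/4$, the terms without $T$ and
$\varphi$ add up to $-(s-\xi\cdot\chi)^2-\frac14$. Those with $T$ give
$iT_{kl}(\xi-i\chi)_k(\xi-i\chi)_l$. Those with $\varphi$ give, in an obvious notation,
$\frac1{12}(\xi^4+6\xi^2\chi^2-8i\xi\chi^3-3\chi^4)=\frac1{12}(\xi-i\chi)^3(\xi+3i\chi)$.
Therefore
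\begin{gather}
U=W^2-\tfrac14+U_2+U_4\,, \label{tri}\\
U_2=2iT_{kl}\zeta_k\zeta_l+\tfrac23\varphi_{klmn}\zeta_k\zeta_l\zeta_m\bar\zeta_n\,,\qquad
U_4=-\tfrac13\varphi_{klmn}\zeta_k\zeta_l\zeta_m\zeta_n\,.\nonumber
\end{gather}
The action (\ref{DFF}) is now explicit, since $I_c$ consists of
$\frac i2\int dt\,\chi_i\chi_i'$ and the usual kinetic term of the spin. For $N=1$, $T$
and $\varphi$ are absent, and we recover the model of \cite{ACKZ}. Its two fermions are
proportional to $\xi$ and $\chi$, and its $\sqrt g$ is $\pm\nu$.

\subsection{Doubling of supersymmetry}

The key property of (\ref{tri}) is that $U_k$ raises $f$ by $k$ units. We can thus look
for $\Omega=1+\Omega_2+\Omega_4+\ldots$, with $\Omega_k$ raising $f$ by $k$, such that
\begin{equation}
\Omega^{-1}U\,\Omega=W^2-\tfrac14\,. \label{diag}
\end{equation}
Since $[W^2,\Omega_k]=\Omega_k\,k(2W+k)$, this amounts to the finite recursion
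\begin{equation}
\Omega_k\,k(2W+k)=-U_2\Omega_{k-2}-U_4\Omega_{k-4}\,,\qquad \Omega_0=1\,,\quad\Omega_{-2}=0\,.
\label{rec}
\end{equation}
Only states with $f\le N-k$ matter, so there is a unique solution provided that
\begin{equation}
2\nu\notin\{N-2,\,N-4,\,\ldots,\,2-N\}\,. \label{res}
\end{equation}
This holds for all $s>0$, i.e.\ for every nonextremal black hole\footnote{Some condition
is necessary. For $N=2$, $s=0$ and $T\neq0$, the matrix $U$ has a Jordan block.}. The
operator $\Omega$ commutes with $q$, $p$ and $J_a$. For real $s$ it also preserves the
inner product, because $(\Omega^\dagger)^{-1}$ solves the same problem.

In the new basis the Hamiltonian is
\begin{equation}
H_0=\frac{p^2}2+\frac{W^2-\frac14}{2q^2}\,,
\end{equation}
and both the four-form and the spin have disappeared. Now define
\begin{equation}
\cQ_i=\zeta_i\Big(p+i\,\frac{W+\frac12}q\Big),\quad
\bar\cQ_i=\Big(p-i\,\frac{W+\frac12}q\Big)\bar\zeta_i\,,\quad
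\cS_i=q\zeta_i\,,\quad\bar\cS_i=q\bar\zeta_i\,.
\end{equation}
From $W\zeta_i=\zeta_i(W+1)$ and $(p-iw/q)(p+iw/q)=p^2+w(w-1)/q^2$ one obtains
\begin{align}
\{\cQ_i,\bar\cQ_j\}&=2\delta_{ij}H_0\,,&
\{\cQ_i,\bar\cS_j\}&=\delta_{ij}(2D+iW)-i[\zeta_i,\bar\zeta_j]\,,\nonumber\\
\{\cS_i,\bar\cS_j\}&=2\delta_{ij}K\,,&
\{\bar\cQ_i,\cS_j\}&=\delta_{ij}(2D-iW)-i[\bar\zeta_i,\zeta_j]\,,
\end{align}
while the other anticommutators vanish. This is the superalgebra sl$(2|N)$, with $2N$
supercharges and $2N$ special supercharges. For real $\nu$ and $\bar\zeta=\zeta^\dagger$,
the same formulas describe the su$(1,1|N)$ mechanics of \cite{IKL}.

The classical statement is proved in the same way. The Poisson bracket of $W^2$ with a
function of $f$-charge $k$ is proportional to $kW$ times that function, and $W$ is
invertible for $s\neq0$. The term $U_k$ of lowest positive charge is therefore removed by
the canonical transformation generated by a multiple of the real, $\fr$-invariant function
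$iU_k/W$. This changes only terms of higher charge, so the procedure ends after at most
$N/2$ steps.

We conclude that, in any background with $\psi_i=0$, the dilaton multiplet of a
nonextremal black hole is sl$(2|N)$ mechanics plus a decoupled spin. For $N=1$,
sl$(2|1)$ is a real form of osp$(2|2)$, which accounts for the observation of \cite{ACKZ}.
For $G(3)$ and $F(4)$ one finds 14 and 16 supercharges. Notice that $\fg$ and sl$(2|N)$
share the generators $H,D,K$, but $\fg$ need not be a subalgebra of sl$(2|N)$.

\section{Wave functions and statistical entropy}
\label{wave}

\subsection{Two boundaries}

In the super-Schwarzian theory the dilaton is fixed, say by $K=\frac12$ and $S_i=0$, and
the sources fluctuate. By section \ref{red}, the quantities that commute with these
constraints are the couplings. Thus (\ref{W}) is the algebra of conserved charges, and the
Hamiltonian is the Casimir $-C$, up to normalization and an additive constant. We now
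reverse the overall sign of the action, so that black holes have positive energy. This
amounts to taking the odd generators anti-Hermitian, and makes $\cG_i=iG_i$ Hermitian.

To find the Hilbert space we follow the reduction used for $N=1,2,4$ in
\cite{LMRS,BMM,PW,Lin}, which goes back to \cite{Kostant}. On a strip, the steps leading
to (\ref{orbit}) leave the Wilson line between the two boundaries and its momentum. One
makes the constraints first class by writing $S_i=i\hat\chi_i$, with auxiliary Hermitian
Clifford generators $\hat\chi_i$, and likewise with $\hat\chi_i'$ at the other end. The
constraints then remove the two nilpotent factors in the Bruhat decomposition of the
Wilson line. There remain a Weyl reflection, an element $h$ of the compact connected
R-symmetry group $G_R$, and a dilatation $x=e^{-\ell/2}$, where $\ell$ is the renormalized
distance between the boundaries.

The momenta $2D$ and $J_a$ become $\hat s=ix\partial_x$ and the generators $\hat T_a$ of
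left translations on $G_R$, with $[\hat T_a,h_{ij}]=i\tau_{a,ik}h_{kj}$. Since the
reflection exchanges $S$ and $Q$, one has $iQ_i=\eta_i\equiv x\,h_{ij}\hat\chi_j'$.
Classically, (\ref{real}) at $q=1$ gives $G_i=Q_i-2D\xi_i-J_{ik}\xi_k+2P_i(\xi)$. Setting
$\xi=i\hat\chi$, we find the charges of the first boundary,
\begin{equation}
\hat\cG_i=\hat s\hat\chi_i+\hat T_{ik}\hat\chi_k+2P_i(\hat\chi)+\eta_i\,,\qquad
\hat\cJ_a=\hat T_a+\sigma_a(\hat\chi)\,. \label{two}
\end{equation}
With this ordering they satisfy (\ref{W}) exactly. In fact
$\{\hat s\hat\chi_u+\hat T_{uk}\hat\chi_k,\eta_u\}=i\hat\chi\cdot\eta$, so that $\eta$ adds
to $2\hat\cG_u^2$ only the $u$-independent term $x^2+2i\hat\chi\cdot\eta$. The Hamiltonian
is therefore
\begin{equation}
-\hat C=-(x\partial_x)^2+\hat T^a\hat T_a+x^2+2ix\,h_{ij}\hat\chi_i\hat\chi_j'
+\tfrac18(N-1)(N-2)\,. \label{liou}
\end{equation}
It acts on functions of $(x,h)$, with measure $dh\,dx/x$ and values in the Clifford algebra
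Cl of the $\xi_i$\footnote{If the metric on $\fr$ is indefinite, the energy is unbounded
below as the R-charge grows. Such theories are discarded in \cite{HST}. Our formulas hold
for them as well.}. On $a\in{\rm Cl}$ of parity $|a|$, we take $\hat\chi_ia=\xi_ia$ and
$\hat\chi_i'a=i(-1)^{|a|}a\xi_i$.

\subsection{Exact wave functions}

Let $M$ be any supermultiplet, long or short. By this we mean a finite-dimensional graded
representation of (\ref{W}) on which $C$ is a number, and $\cG_i$, $\cJ_a$ are Hermitian
for a positive inner product. The corresponding adjoint will be denoted by $*$. The DFF
coupling (\ref{U}) is an even element of the graded tensor product
${\rm Cl}\otimes{\rm End}\,M$. We assume that $J_a=\cJ_a+\sigma_a(\xi)$ integrates to a
representation $\cR(h)$ of $G_R$, so that
\begin{equation}
\hat T_a\cR=-J_a\cR\,,\qquad \cR^{-1}\xi_i\cR=h_{ij}\xi_j\,.
\end{equation}
We claim that the wave functions are the matrix elements of
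\begin{equation}
\Psi_M(x,h)=x^{N/2}\,\cK_{\sqrt{U+1/4}}(x)\,\cR(h)\,, \label{Psi}
\end{equation}
where $\cK_w$ is the modified Bessel function of the second kind. As $\cK_w$ is entire and
even in $w$, this is well defined even if $U$ cannot be diagonalized.

To prove the claim, put $F=\sqrt x\,\cK_{\sqrt{U+1/4}}(x)$, and let the operators
(\ref{real}) act on $F$ with $q=x$. Bessel's equation says that $2HF=-F$. At large $x$,
$F\sim\sqrt{\pi/2}\,e^{-x}$ times the identity, and every decaying solution is $F$ times
a constant matrix. Because $Q_i$ commutes with $H$, $Q_iF$ is such a solution. Comparing
the leading terms, we obtain
\begin{equation}
Q_iF=iF\xi_i\,. \label{QF}
\end{equation}
Now $\Psi_M=x^{(N-1)/2}F\cR$, and $F$ commutes with $J_a$. Using
$\xi_k\sigma_{ik}=3P_i+\frac i2(N-1)\xi_i$, one finds
\begin{align}
(\hat\cG_i-\eta_i)\Psi_M&=x^{(N-1)/2}\left(i\xi_ix\partial_x-L_i-P_i\right)F\cR
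=G_i\Psi_M-x^{(N+1)/2}(Q_iF)\cR\,,\nonumber\\
\eta_i\Psi_M&=ix\,\Psi_Mh_{ij}\xi_j=ix^{(N+1)/2}F\xi_i\cR\,.
\end{align}
By (\ref{QF}) the last terms cancel in the sum, so that
\begin{equation}
\hat\cG_i\Psi_M=G_i\Psi_M\,,\qquad\hat\cJ_a\Psi_M=-\cJ_a\Psi_M\,. \label{int}
\end{equation}
Since $\hat\cG_i$ anticommutes with multiplication by $G_j$, this implies
$\hat\cG_u^2\Psi_M=\cG_u^2\Psi_M$, and hence $\hat C\Psi_M=C\Psi_M$. Each column of $\Psi_M$
is thus a multiplet of eigenfunctions of (\ref{liou}), dual to $M$. Read backwards, the
argument shows that any even solution of (\ref{int}) which decays at large $x$ is $\Psi_M$
times a constant matrix.

For $x\to0$, $\cK_w$ behaves as $x^{-|{\rm Re}\,w|}$, up to logarithms. Consequently
$\Psi_M$ is normalizable if and only if all eigenvalues $w^2$ of $U+\frac14$ satisfy
\begin{equation}
|{\rm Re}\,w|<N/2\,. \label{crit}
\end{equation}
The boundary two-point function of a neutral probe of dimension $\Delta$ is the expectation
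value of $x^{2\Delta}$ \cite{LMRS}. If $M$ preserves all supersymmetries, $G_i=0$ and $U$
is Hermitian. The average over the multiplet is then
\begin{equation}
\langle x^{2\Delta}\rangle=\frac{\sum_w\gamma_{N+2\Delta}(w)}{\sum_w\gamma_N(w)}\,,\qquad
\gamma_z(w)=\frac{2^{z-3}\,\Gamma(\frac z2)^2\,\Gamma(\frac z2+w)\Gamma(\frac z2-w)}{\Gamma(z)}\,,
\label{2pt}
\end{equation}
where $\gamma_z(w)=\int_0^\infty x^{z-1}\cK_w^2\,dx$ \cite{GR}, and the sums run over the
eigenvalues with multiplicity. For $N=2$ and R-charge $j$ one has $w=j\pm\frac12$. Then
(\ref{crit}) becomes $|j|<\frac12$, and (\ref{2pt}) gives the correlator of \cite{LMRS}.

As a new application, take the singlet $G_i=\cJ_a=0$. By (\ref{id4}),
$U=c_{uu}+\frac1{24}N(N-1)-\frac13\sigma^a\sigma_a$. With the data of appendix \ref{list}
we find
\begin{equation}
\begin{array}{l|c|c|c|c}
\fg & c_{uu} & \text{spinor of }\xi & \sigma^a\sigma_a & w\\ \hline
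G(3) & 1/4 & \mathbf 1+\mathbf 7 & 0,\ 6 & 3/2,\ 1/2\\
F(4) & 7/36 & \mathbf 1+\mathbf 7+\mathbf 8 & 0,\ 8,\ 7 & 5/3,\ 1/3,\ 2/3
\end{array}
\end{equation}
Both states are normalizable, and (\ref{2pt}) gives their correlators, with the dimensions
in the third column as weights. For osp$(N|2)$ with $G_R={\rm Spin}(N)$, $N\ge2$, all $w$
equal $\frac12$, and
$\langle x^{2\Delta}\rangle=4^{-\Delta}\Gamma(N-1+2\Delta)/\Gamma(N-1)$.

\subsection{Norms and entropy}

Consider now the long multiplet (\ref{free}), with $s>0$, spin $V_\lambda$ and
$\chi_i^*=\chi_i$. Let $\rho$ be the Weyl vector of $\fr$, let $(\,,)$ be the product on
weights for which $T^aT_a=(\lambda,\lambda+2\rho)$, and let $d=0$ for even $N$ and
$d=\frac12$ for odd $N$. With the trace and the Haar measure normalized to one, we will
show that
\begin{equation}
\int\frac{dx}x\,dh\;{\rm tr}\,\Psi_s^*\Psi_{s'}=\frac\pi2\,|\Gamma(d+is)|^2
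\prod_{\mu>0}\left(s^2+(\lambda+\rho,\mu)^2\right)\delta(s-s')\,, \label{norm}
\end{equation}
where $\mu$ runs over the positive weights of $V$.

By (\ref{diag}), the Bessel function in (\ref{Psi}) equals $\Omega\,\cK_W\Omega^{-1}$.
For $x\to0$ only the levels $f=0$ and $f=N$ survive. They are plane waves in $\ln x$ of
opposite momenta, and of equal intensity by flux conservation. The first one is
$2^{N/2-1}\Gamma(\frac N2+is)(x/2)^{-is}\,\Omega|0\rangle\langle0|$, where $|0\rangle$ is
the fermionic state with $f=0$. The coefficient of the delta function is therefore
\begin{equation}
\frac\pi2\left|\Gamma\!\left(\tfrac N2+is\right)\right|^2\cN\equiv
\frac\pi2\,|\Gamma(d+is)|^2\,\cP\,,\qquad \cN=\langle0|\Omega^*\Omega|0\rangle\,.
\end{equation}
By (\ref{rec}), $\Omega|0\rangle$ tends to $|0\rangle$ at large $\nu$ and has at most
simple poles, at $\nu=d,d+1,\ldots,\frac N2-1$. These are cancelled by the ratio of the
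gamma functions. Thus $\cP$ is a monic polynomial in $s$ of degree $N-2d$, whose
coefficients are Casimir operators of $T$. It suffices to find its zeros.

Conjugation by $\Theta=2^{N/2}\xi_1\cdots\xi_N$ sends $U$ to $U^*$ and $f$ to $N-f$. The
uniqueness of $\Omega$ then gives $\Omega^*=\Theta\Omega^{-1}\Theta^{-1}$, so that
\begin{equation}
\cN\propto\langle f=N|\,\Omega^{-1}\xi_1\cdots\xi_N\,\Omega\,|0\rangle\,, \label{top}
\end{equation}
with a constant factor. In this form we continue to real $\nu$ with $|\nu|>N$.

We first show that $\Omega^{-1}\xi_i\Omega$ changes $f$ only by $\pm1$. If
$(U+\frac14)v=w^2v$, then $q^{w+1/2}v$ is annihilated by $H$. Since $[H,[H,S_i]]=0$,
$q^{w+3/2}\xi_iv$ is annihilated by $H^2$, which means
\begin{equation}
\left(U+\tfrac14-(w-1)^2\right)\left(U+\tfrac14-(w+1)^2\right)\xi_iv=0\,.
\end{equation}
For $|\nu|>N$ these eigenvalues occur only at the two adjacent levels, as claimed.

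Let now $\mu$ be a highest weight of the complexified $V$, $\xi_\mu$ the corresponding
component of $\xi$, and $|\lambda\rangle$ the highest vector of $V_\lambda$. The vector
$\xi_\mu\Omega|0,\lambda\rangle$ is then $\Omega$ applied to its own $f=1$ component. From
(\ref{rec}), $\Omega_2|0\rangle=-\frac i2T_{kl}\zeta_k\zeta_l|0\rangle/(\nu-\frac N2+1)$,
so this component is
\begin{equation}
\frac1{\sqrt2}\left(1-\frac{(\lambda,\mu)}{\nu-\frac N2+1}\right)\zeta_\mu|0,\lambda\rangle\,.
\label{comp}
\end{equation}
Eq.~(\ref{R}) gives $(\mu,\mu+2\rho)=N-1$ for the Casimir of $V$. Applied to the tensor
square of the null vector of weight $\mu$, it also gives $(\mu,\mu)=1$. Hence
$(\rho,\mu)=\frac N2-1$, and (\ref{comp}) vanishes at $\nu=(\lambda+\rho,\mu)$. In
(\ref{top}) we may pass to a weight basis and move $\xi_\mu$ to the right, because terms
with fewer than $N$ factors cannot reach $f=N$. So $\cP$ vanishes at
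$\nu=(\lambda+\rho,\mu)$ whenever this number exceeds $N$ in modulus.

These $\lambda$ are Zariski dense, and by Harish-Chandra's theorem the coefficients of
$\cP$ are Weyl invariant polynomials in $\lambda+\rho$. Therefore $\cP$ is divisible by
$\nu-(\lambda+\rho,\mu)$ for all Weyl images $\mu$ of highest weights. For the algebras of
appendix \ref{list}, these are all the $N-2d$ nonzero weights of $V$. They are distinct,
except for psu$(1,1|2)$, which follows from $D(2,1;\alpha)$ by continuity as $\alpha\to0$.
This proves (\ref{norm}).

All the functions (\ref{Psi}) have the same normalization at short distance,
$x\to\infty$. With the usual prescription \cite{LMRS,BMM}, which we adopt, the density of
multiplets on the disk is then $\dim M$ divided by the norm. Up to a constant factor,
\begin{equation}
\mathcal D_\lambda(s)\,ds=\frac{\dim V_\lambda\;ds}{\prod_{\mu>0}\left(s^2+(\lambda+\rho,\mu)^2\right)}
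\times\begin{cases}s\sinh\pi s\,,&N\text{ even}\,,\\ \cosh\pi s\,,&N\text{ odd}\,.\end{cases}
\label{dens}
\end{equation}
For $N=1,2$ and psu$(1,1|2)$ this agrees with \cite{MTV,HITZ}. Densities for further
algebras were extracted case by case from localized path integrals in \cite{HST}. What
(\ref{dens}) adds is a single formula and an operator derivation.

At large $s$ the entropy is $\pi s\simeq\pi\sqrt{-g}$. The black hole of \cite{ACKZ} has
$\cL=a^2/4$ and mass $-H=\cL K=\eta_0a^2/2$. Then $s=2K\sqrt\cL=2\eta_0a$, and $\pi s$ is
the Cardy value $2\pi\eta_0a$ found there.

\section{Final remarks}

We have seen that the dilaton multiplet of every extended JT supergravity is a DFF system
whose couplings form the algebra (\ref{W}). For nonextremal black holes its supersymmetry
is twice that of the bulk. The decaying eigenfunction of the same Hamiltonian gives the
two-sided wave functions for all multiplets, and with them supersymmetric two-point
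functions and the density of long multiplets.

Some questions were left aside. The identities of sections \ref{red} and \ref{bh} hold on
smooth functions of $q>0$, and we did not discuss boundary conditions at $q=0$, where the
leading coefficient of the dilaton vanishes. We did not list the short multiplets that
satisfy (\ref{crit}), nor did we prove completeness of the functions (\ref{Psi}). It would
also be interesting to use (\ref{Psi}) in the gluing method of \cite{Lin}, in order to
obtain higher correlators for all $N$.

\begin{appendix}

\section{Conventions and identities}

\subsection{Superalgebras}
\label{list}

The four-form is fixed by the condition that $R_{ijkl}$, acting on two-forms, annihilates
the orthogonal complement of $\fr$ in so$(N)$. For $\fr={\rm so}(4)$ one parameter remains.
\begin{equation*}
\begin{array}{l|c|l|l}
\fg & N & \fr & \varphi_{ijkl}\\ \hline
{\rm osp}(N|2) & N & {\rm so}(N) & 0\\
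{\rm su}(1,1|n),\ n\ne2 & 2n & {\rm u}(n) & -3I_{[ij}I_{kl]}\\
{\rm osp}(4^*|2n) & 4n & {\rm su}(2)\oplus{\rm usp}(2n) & -3I^A_{[ij}I^A_{kl]}\\
D(2,1;\alpha) & 4 & {\rm su}(2)\oplus{\rm su}(2) & \frac{1-\alpha}{1+\alpha}\,\epsilon_{ijkl}\\
{\rm psu}(1,1|2) & 4 & {\rm su}(2) & \epsilon_{ijkl}\\
G(3) & 7 & \mathfrak g_2 & \frac12\times\text{coassociative form}\\
F(4) & 8 & {\rm spin}(7) & \frac13\times\text{Cayley form}
\end{array}
\end{equation*}
Here $I$ is a complex structure and $I^A$ a quaternionic triple. The coassociative and
Cayley forms have respectively 7 and 14 independent nonzero components, equal to $\pm1$.

\subsection{Clifford identities}

Let $L_u=\cJ_{uk}\xi_k$ and $Z_u=\varphi_{uklm}\cJ_{uk}\xi_l\xi_m$. One has
$2L_u^2=\cJ_{uk}\cJ_{uk}+[\cJ_{uk},\cJ_{ul}]\xi_k\xi_l$. For $k,l$ orthogonal to $u$,
Eq.~(\ref{R}) gives $[\cJ_{uk},\cJ_{ul}]=i(\cJ_{kl}+\varphi_{uklm}\cJ_{um})$. Hence
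\begin{equation}
2L_u^2=\cJ_{uk}\cJ_{uk}+i\cJ_{kl}\xi_k\xi_l-2i\xi_uL_u+iZ_u\,,\qquad
2\{L_u,P_u\}=-iZ_u\,. \label{id1}
\end{equation}

For Grassmann variables $\theta_i$, put
$\varphi_i=\varphi_{iklm}\theta_k\theta_l\theta_m$ and
$A_u=\varphi_{ujkl}\varphi_{ujmn}\theta_k\theta_l\theta_m\theta_n$. Invariance of $\varphi$
under $J_{uj}$ reads
$\theta_u\varphi_j-\theta_j\varphi_u+\varphi_{ujkn}\theta_k\varphi_n=0$. If we act with
$\theta_j\,\partial/\partial\theta_u$, the three terms give $\Phi-3\theta_u\varphi_u$,
$-\theta_u\varphi_u$ and $3A_u$. Thus $3A_u=4\theta_u\varphi_u-\Phi$, and the same holds
for antisymmetrized products of the $\xi_i$. By Wick's theorem,
\begin{equation*}
(\varphi_{uklm}\xi_k\xi_l\xi_m)^2=\tfrac92A_u-18c_{uu}\,,\qquad
\sum_k(\varphi_{uklm}\xi_l\xi_m)^2=A_u-12c_{uu}\,.
\end{equation*}
The first relation yields
\begin{equation}
2P_u^2=c_{uu}+\tfrac1{12}\Phi-2i\xi_uP_u\,. \label{id2}
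\end{equation}
For $k$ orthogonal to $u$, $\sigma_{uk}=-i\xi_u\xi_k-\frac i2\varphi_{uklm}\xi_l\xi_m$.
Together with the second relation this gives
\begin{equation}
2\cJ_{uk}\sigma_{uk}=-2i\xi_uL_u-iZ_u\,,\qquad
\sigma_{uk}\sigma_{uk}=\tfrac14(N-1)+3c_{uu}+\tfrac1{12}\Phi-8i\xi_uP_u\,. \label{id3}
\end{equation}
Finally, (\ref{R}) implies
\begin{equation}
\sigma^a\sigma_a=-\tfrac14R_{klmn}\xi_k\xi_l\xi_m\xi_n=\tfrac18N(N-1)-\tfrac14\Phi\,.
\label{id4}
\end{equation}

\end{appendix}

\end{document}
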